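\documentclass[11pt,twoside]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On a theorem of Levesley, Salp and Velani: \\ a proof by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the middle third Cantor set and let $\psi$ be any positive
function. Levesley, Salp and Velani proved a zero--full law for the
Hausdorff $f$--measure of the set of $x\in K$ such that
$|x-p/3^n|<\psi(3^n)$ infinitely often. We give a short,
self-contained proof of their theorem in full generality. It uses no
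independence estimate, divergence Borel--Cantelli lemma, density
lemma, mass distribution or Mass Transference Principle. All of these
are replaced by one count, which rests on the fact that a word $w$ can
be recovered from the word $w20\cdots0$.
\end{abstract}

\section{Introduction}

\subsection{Mahler's problem and the zero--full law}

Write $K$ for the middle third Cantor set, which consists of the sums
$\sum_{i\ge1}x_i3^{-i}$ with every $x_i\in\{0,2\}$, and write
$\gamma:=\log2/\log3$ for its dimension. Mahler \cite{mah} asked how
well the irrational points of $K$ can be approximated by rationals.
Levesley, Salp and Velani \cite{LSV} approached the question through
rationals with denominator in $\cA:=\{3^n:n\ge0\}$. For a function
$\psi:\R^+\to\R^+$, where $\R^+:=(0,\infty)$, put
$$
W_{\cA}(\psi):=\{x\in[0,1]:|x-p/q|<\psi(q)\text{ for infinitely many }
(p,q)\in\Z\times\cA\}\,.
$$
Their main result \cite[Theorem 1]{LSV} gives the Hausdorff
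$f$--measure $\cH^f$ of the part of this set that lies in $K$. The
definitions are recalled in \S\ref{HM}.

\begin{theorem}[Levesley, Salp and Velani]\label{t1}
Suppose that $\psi:\R^+\to\R^+$ is arbitrary and that $f$ is a
dimension function for which $r^{-\gamma}f(r)$ is monotonic. Then
$$
\cH^f(W_{\cA}(\psi)\cap K)=
\begin{cases}
0 & \text{if }\ \displaystyle\sum_{n=1}^\infty f(\psi(3^n))\,(3^n)^\gamma<\infty\,,\\[3ex]
\cH^f(K) & \text{if }\ \displaystyle\sum_{n=1}^\infty f(\psi(3^n))\,(3^n)^\gamma=\infty\,.
\end{cases}
$$
\end{theorem}

For $\psi(q)=q^{-\tau}$ with $\tau>2$, the intersection therefore has
dimension $\gamma/\tau$. The Liouville numbers have dimension zero, so
$K$ contains very well approximable numbers which are not Liouville.
This is the assertion attributed to Mahler in \cite{LSV}. Our purpose
is to prove Theorem \ref{t1} directly from the definitions.

\subsection{Earlier proofs}

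The difficulty lies in the divergent part, which is proved in
\cite{LSV} in two stages. The first stage treats the natural measure
$\mu$ on $K$. It combines a local quasi--independence estimate, a
divergence Borel--Cantelli lemma and a density lemma for doubling
measures. The second stage passes from $\mu$ to $\cH^f$ by the Mass
Transference Principle of Beresnevich and Velani \cite{BV}, whose proof
builds a Cantor subset of the limsup set and estimates a measure on it.

The second stage has since been simplified. Hussain and Simmons
\cite{HS} obtain the principle from a Vitali type covering lemma, a
family of auxiliary measures and a recursive mass distribution.
Eriksson-Bique \cite{EB} and He \cite{He} derive transference
principles from general bounds for the Hausdorff content of limsup
sets. To reach Theorem \ref{t1} through a transference principle, one
must still verify its hypothesis, and this is the job of the first
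stage.

\vspace{2ex}

\noindent{\em Remarks:}
\begin{enumerate}[\em (i)]
\item It is observed in \cite[\S6.1]{LSV} that for monotonic $\psi$
the divergent part also follows from the ubiquity theory of
\cite{BDV}. We impose no such condition on $\psi$.
\item Allen and B\'ar\'any \cite{AB} study the corresponding problem
on self-conformal sets. Li, Li and Wu \cite{LLW} establish the
zero--full law for all missing digit sets, and we recover that law in
\S\ref{md}.
\end{enumerate}

\section{Covers of $W_{\cA}(\psi)\cap K$ and our approach}

We replace both stages by one statement about covers. Leave aside the
trivial case $\cH^f(K)=0$, and suppose that the sum in Theorem
\ref{t1} diverges. Theorem \ref{t2} below says that
\begin{quote}
{\em a cover of $W_{\cA}(\psi)\cap K$ by cylinders, whose $f$--sum is
finite, covers $\mu$--almost all of $K$.}
\end{quote}
This holds even when $W_{\cA}(\psi)\cap K$ is itself $\mu$--null. To
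prove it, we take a cover that misses a set of positive measure and
write down the digits of a well approximable point outside it. To
obstruct this, the cover would have to block each available word $w$
somewhere along the continuation $w20\cdots0$. Distinct words are
blocked at distinct places, and the total cost of blocking them all is
bounded below by a divergent series.

\vspace{2ex}

\noindent{\em Remark.} Several of the devices used are familiar.
Working with the covers of a limsup set, instead of putting a measure
on it, is in the spirit of Falconer \cite{F} and Eriksson-Bique
\cite{EB}, and we make no claim to the general plan of finding a point
that a cheap cover misses. In \S\ref{pf}, the passage to maximal
cylinders in Step~1 is standard for net measures, and Step~3 is the
nested set argument behind Baire's theorem. Marking the start of a run
by the opposite symbol is an old trick from coin tossing, and it
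corresponds to the use of reduced fractions in \cite{LSV}. What we
believe to be new is the reduction to Theorem \ref{t2} together with
the count in Step~2, which uses the divergent sum directly and handles
every $f$ in the same way.

\section{Preliminaries}

\subsection{Hausdorff measures}\label{HM}

By a {\em dimension function} we mean a non-decreasing
$f:\R^+\to\R^+$ with $f(r)\to0$ as $r\to0$. For $X\subset\R$ and
$\rho>0$, let $\cH^f_\rho(X)$ be the infimum of $\sum_if(r_i)$ over all
countable covers of $X$ by balls of radii $r_i\le\rho$. Then
$\cH^f(X):=\lim_{\rho\to0}\cH^f_\rho(X)$. These are the conventions of
\cite{LSV}.

\subsection{Words and cylinders}

A {\em word} is a finite, possibly empty, string $w$ of the digits $0$
and $2$, and $|w|$ is its length. Every word counts as a prefix and as
an extension of itself. The {\em cylinder} $[w]$, of {\em level}
$|w|$, is the set of points of $K$ whose digit sequence $(x_i)$ begins
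with $w$. Its least and greatest points are consecutive multiples of
$3^{-|w|}$. Two cylinders meet only if one of the two words is a prefix
of the other. For any $N$, each relatively open subset of $K$ is a
disjoint union of cylinders of level at least $N$, namely the maximal
such cylinders that it contains.

Let $\mu$ be the Borel probability measure on $K$ with
$\mu([w])=2^{-|w|}$. Like every finite Borel measure on a metric space,
it is outer regular: for Borel $X\subset K$, the value $\mu(X)$ is the
infimum of $\mu(U)$ over relatively open $U\supset X$.

From now on we abbreviate $W:=W_{\cA}(\psi)\cap K$, which is a Borel
set, and we write $2^n$ for $(3^n)^\gamma$.

\section{Proof of Theorem \ref{t1}: the convergence part}\label{conv}

This is the usual covering argument. Convergence of the sum forces
$\psi(3^n)\to0$. The distance from $x\in K$ to $3^{-n}\Z$ is attained
at one of the two extreme points of the level $n$ cylinder containing
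$x$. So each $x\in W$ lies, for infinitely many $n$, in one of the
$2^{n+1}$ balls of radius $\psi(3^n)$ centred at the extreme points of
the level $n$ cylinders. Given $\rho>0$, we thus have for all large $N$
$$
\cH^f_\rho(W)\ \le\ \sum_{n\ge N}2^{n+1}f(\psi(3^n))\,.
$$
The right hand side tends to zero as $N\to\infty$, and so $\cH^f(W)=0$.
\hfill$\spadesuit$

\section{Proof of Theorem \ref{t1}: the divergent part}\label{div}

\subsection{A reduction to covers by cylinders}\label{red}

Define the {\em cost} of a word $w$ to be
$$
c(w):=f(3^{-|w|})=g(|w|)\,\mu([w])\,,\qquad\text{where}\quad
g(k):=2^kf(3^{-k})\,.
$$
Since $g(k)$ is the value of $r^{-\gamma}f(r)$ at $r=3^{-k}$, the
sequence $g$ is monotonic. Let $L\in[0,\infty]$ be its limit.

\begin{theorem}\label{t2}
Suppose that $L>0$ and $\sum_n2^nf(\psi(3^n))=\infty$. Let $\cV$ be a
set of words such that
$$
W\ \subset\ U:=\bigcup_{v\in\cV}[v]\qquad\text{and}\qquad
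\sum_{v\in\cV}c(v)<\infty\,.
$$
Then $\mu(U)=1$.
\end{theorem}

We first deduce the divergent part of Theorem \ref{t1} from this.

\vspace{2ex}

\noindent{\em Case (i): $L<\infty$.} Splitting a relatively open set
$U\subset K$ into disjoint cylinders of level at least $N$ gives
$\cH^f_{3^{-N}}(U)\le\mu(U)\sup_{k\ge N}g(k)$. Letting $N\to\infty$ and
using outer regularity, we get
\begin{equation}\label{up}
\cH^f(X)\ \le\ L\,\mu(X)\qquad\text{for all Borel }X\subset K\,.
\end{equation}
If $L=0$, then $\cH^f(W)=\cH^f(K)=0$. Suppose that $L>0$. Any
relatively open $U\supset W$ is a disjoint union of cylinders, and
their total cost is at most $\sup_kg(k)<\infty$. Hence $\mu(U)=1$ by
Theorem \ref{t2}, and $\mu(W)=1$ by outer regularity. Now (\ref{up})
gives $\cH^f(K\setminus W)=0$, so $\cH^f(W)=\cH^f(K)$.

\vspace{2ex}

\noindent{\em Case (ii): $L=\infty$.} Consider any cover of $W$ by
balls $B_i$ of radii $r_i\le3^{-N}$ with $\sum_if(r_i)<\infty$. Choose
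$k_i\ge N$ with $3^{-k_i}\le r_i<3^{1-k_i}$. The ball $B_i$ has length
less than $6\cdot3^{-k_i}$, so it meets at most seven cylinders of
level $k_i$, each of cost at most $f(r_i)$. Theorem \ref{t2} applies to
the set $\cV$ of all words arising in this way and shows that
$\sum_{v\in\cV}\mu([v])\ge1$. Therefore
$$
7\sum_if(r_i)\ \ge\ \sum_{v\in\cV}g(|v|)\,\mu([v])\ \ge\ \inf_{k\ge N}g(k)\,.
$$
Thus $\cH^f_{3^{-N}}(W)\ge\frac17\inf_{k\ge N}g(k)\to\infty$, and
$\cH^f(W)=\infty=\cH^f(K)$. \hfill$\spadesuit$

\subsection{Proof of Theorem \ref{t2}}\label{pf}

As $g$ is monotonic and $L>0$, there is a constant $C\ge1$ with
\begin{equation}\label{mon}
g(j)\ \le\ C\,g(k)\qquad\text{whenever }0\le j\le k\,.
\end{equation}
Indeed, take $C=1$ if $g$ is non-decreasing and $C=g(0)/L$ otherwise.

For $n\ge1$, let $m_n$ be the least integer $m\ge n$ with
$3^{-m}<\psi(3^n)$. If $m_n=n$, then
$2^nf(3^{-m_n})=g(n)\ge g(0)/C$. If $m_n>n$, then
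$f(\psi(3^n))\le f(3^{1-m_n})\le2Cf(3^{-m_n})$ by (\ref{mon}). Whether
or not the first case occurs infinitely often, it follows that
\begin{equation}\label{sum}
\sum_{n=1}^\infty2^nf(3^{-m_n})=\infty\,.
\end{equation}
Given a word $w$ of length $n-1$, let
$$
w^*:=w\,2\,\underbrace{0\cdots0}_{m_n-n}\,,
$$
a word of length $m_n$. Every point of $[w^*]$ is within
$3^{-m_n}<\psi(3^n)$ of the rational $p/3^n$ whose ternary digits are
$w2$. Consequently,
\begin{equation}\label{inW}
x\in[w^*]\ \text{ for infinitely many words }w
\quad\Longrightarrow\quad x\in W\,.
\end{equation}

Call a word $w$ {\em full} if $\mu([w]\setminus U)=0$, and {\em free}
otherwise. The words of $\cV$ are full, and every prefix of a free word
is free. Let $\cM$ be the set of full words all of whose proper
prefixes are free. The cylinders $[u]$ with $u\in\cM$ are pairwise
disjoint.

\vspace{2ex}

\noindent{\em Step 1. The total cost of $\cM$ is finite.}

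Let $u\in\cM$. No word of $\cV$ is a proper prefix of $u$. So, up to a
null set, $[u]$ is covered by those $[v]$ with $v\in\cV$ that it
contains. By (\ref{mon}),
$$
c(u)\ =\ g(|u|)\,\mu([u])\ \le\sum_{v\in\cV:\,[v]\subset[u]}g(|u|)\,\mu([v])
\ \le\ C\sum_{v\in\cV:\,[v]\subset[u]}c(v)\,.
$$
Each $v$ occurs for at most one $u$, and so
$\sum_{u\in\cM}c(u)\le C\sum_{v\in\cV}c(v)<\infty$.

\vspace{2ex}

\noindent{\em Step 2. Every free word $a$ has an extension $w$ such
that $w^*$ is free.}

Suppose not, and put $\delta:=\mu([a]\setminus U)>0$. Let $n>|a|$. The
cylinders of the free extensions of $a$ of length $n-1$ cover
$[a]\setminus U$ up to a null set, so there are at least
$\delta\,2^{n-1}$ such extensions. If $w$ is one of them, then $w$ is
free and $w^*$ is full. The shortest full prefix of $w^*$ therefore has
the form
$$
u(w)=w\,2\,0\cdots0\,,
$$
possibly with no zeros. It belongs to $\cM$, and it costs at least
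$f(3^{-m_n})$ because its length is at most $m_n$. Now $w$ is the part
of $u(w)$ before the last digit $2$. Hence the map $w\mapsto u(w)$ is
injective on the free extensions of $a$ of all lengths taken together.
By (\ref{sum}),
$$
\sum_{u\in\cM}c(u)\ \ge\ \sum_{n>|a|}\delta\,2^{n-1}f(3^{-m_n})\ =\ \infty\,,
$$
contrary to Step 1.

\vspace{2ex}

\noindent{\em Step 3. The set $U$ has full measure.}

Suppose that $\mu(U)<1$, so that the empty word is free. Repeated use
of Step 2 gives words $w_1,w_2,\ldots$ such that each $w_i^*$ is free
and is a prefix of $w_{i+1}$. Their lengths strictly increase, so they
are the prefixes of the digit sequence of a single point $x\in K$. By
(\ref{inW}), $x\in W$. However, every prefix of this sequence is free
and so is not in $\cV$. Thus $x\notin U$, which contradicts
$W\subset U$.

This proves Theorem \ref{t2}, and with it Theorem \ref{t1}.
\hfill$\spadesuit$

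\section{Other missing digit sets}\label{md}

Fix an integer $b\ge3$ and a proper subset $J$ of $\{0,\ldots,b-1\}$
with $d:=\#J\ge2$. Let $K_J$ be the image of $J^{\N}$ under
$\pi:(x_i)\mapsto\sum_{i\ge1}x_ib^{-i}$, and put
$\gamma^*:=\log d/\log b$. Define $W_{\cA(b)}(\psi)$ as before, with
powers of $b$ as denominators. The analogue of Theorem \ref{t1} stated
in \cite[\S7]{LSV} needs a correction when $J$ contains neither $0$ nor
$b-1$. The correct law is due to Li, Li and Wu \cite{LLW}; see also
\cite[\S1.1]{LVW}. To state it, let
$$
\kappa:=\frac{\min\{\min J,\ b-1-\max J\}}{b-1}\,,\qquad
\theta_n:=\psi(b^n)-\kappa\,b^{-n}\,,\qquad
\cN:=\{n\ge1:\theta_n>0\}\,.
$$

\begin{theorem}[Li, Li and Wu]\label{t3}
Suppose that $f$ is a dimension function for which $r^{-\gamma^*}f(r)$
is monotonic. Then $\cH^f(W_{\cA(b)}(\psi)\cap K_J)$ equals $0$ or
$\cH^f(K_J)$ according as $\sum_{n\in\cN}d^nf(\theta_n)$ converges or
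diverges.
\end{theorem}

\noindent{\em Proof.} Since $\pi$ need not be injective, we take
cylinders in $J^{\N}$, with $\mu([w])=d^{-|w|}$, and we put
$W:=\pi^{-1}(W_{\cA(b)}(\psi))$.

The image of a level $n$ cylinder lies in an interval
$[(p+\kappa)b^{-n},(p+1-\kappa)b^{-n}]$ with $p\in\Z$. If a point of
this interval is at distance less than $\psi(b^n)$ from $b^{-n}\Z$,
then $n\in\cN$ and the point is at distance less than $\theta_n$ from
an endpoint. The convergence part follows as in \S\ref{conv}, with
$2d^n$ balls of radius $\theta_n$ for each $n\in\cN$.

For the divergent part, reflect by $x\mapsto1-x$ if necessary, so that
$\kappa=e/(b-1)$ with $e:=\min J$. Fix another digit $e'\in J$. For
$n\in\cN$, let $m_n$ be the least $m\ge n$ with $b^{-m}<\theta_n$. For
$w$ of length $n-1$, let $w^*$ be the word $we'e\cdots e$ of length
$m_n$. The set $\pi([w^*])$ has diameter less than $\theta_n$ and
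contains $\pi(we'eee\cdots)=(p+\kappa)b^{-n}$ for some $p\in\Z$. All
its points are therefore at distance less than $\psi(b^n)$ from
$p/b^n$, and (\ref{inW}) holds.

Now \S\ref{pf} applies with $c(w):=f(b^{-|w|})$ and
$g(k):=d^kf(b^{-k})$, with $n$ restricted to $\cN$, and with $e,e'$ in
the roles of the digits $0,2$. In \S\ref{red}, inequality (\ref{up})
becomes $\cH^f(\pi(X))\le L\mu(X)$, and the number seven becomes
$2b+1$. The two cases there give $\cH^f(\pi(W))=\cH^f(K_J)$.
\hfill$\spadesuit$

\section{Concluding Remarks}

\subsection{Reduced fractions}

The rational $p/3^n$ with digits $w2$ has $p\equiv2\pmod3$. Hence
(\ref{inW}), and with it the whole proof of Theorem \ref{t1}, remains
valid if only reduced fractions are allowed in the definition of
$W_{\cA}(\psi)$. With $f(r)=r^\gamma$, Case (i) of \S\ref{red} then
gives the Duffin--Schaeffer type statement \cite[Theorem 2]{LSV}.

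\subsection{The scope of the argument}

The proof is short because the approximating rationals are aligned with
the cylinders of $K$. It does not reprove the general principles of
\cite{BV,EB,He,HS}. Nor does it apply to denominators unrelated to the
base, as in the problem of dyadic approximation on $K$ treated by Chow
and Yu \cite{CY}.

\end{document}
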